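\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newcommand{\C}{\mathbb C}
\newcommand{\Qb}{\overline{\mathbb Q}}
\newcommand{\Pu}{\mathbb P^1}
\newcommand{\Au}{\mathbb A^1}
\newcommand{\Gm}{\mathbb G_{\mathrm m}}
\newcommand{\LL}{\mathbb L}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cU}{\mathcal U}
\newcommand{\Fo}{F^{\circ}}
\newcommand{\GL}{\mathrm{GL}}
\DeclareMathOperator{\End}{End}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{THM}{Theorem}
\renewcommand*{\theTHM}{\Alph{THM}}
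\newtheorem{COR}[THM]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Algebraic isomonodromic deformations with arbitrary poles]{Algebraic isomonodromic deformations of meromorphic connections and finite orbits of wild mapping class groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{34M56; 34M40; 14F10}
\keywords{Irregular connections; Isomonodromy; Fourier transform}

\begin{document}

\begin{abstract}
We characterize the meromorphic connections on compact Riemann surfaces whose universal isomonodromic deformation is algebraic. The rank, the genus, the orders of the poles and the Stokes data are arbitrary. Two conditions are necessary and sufficient: the orbit under the wild mapping class group is finite, and the deformation is algebraic along a single generic line, on which all exponential factors are multiplied by the same scalar. Neither can be omitted.

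For logarithmic connections the second condition is void. We then obtain the theorems of Cousin and of Cousin and Heu, together with their extension to poles that are not mild.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper is about the algebraicity of isomonodromic deformations of connections with poles of any order.

For a logarithmic connection on the Riemann sphere, Cousin \cite[Theorem A]{Cou} proved that the germ of universal isomonodromic deformation is algebraizable exactly when the monodromy has a finite mapping class group orbit. He assumes that the poles are mild and that the monodromy is semisimple or of rank two. Cousin and Heu \cite{CH} extended this to every genus, under the same assumptions.

With irregular poles, the times of the deformation are the pointed curve and the exponential factors at the poles. They form a smooth variety $B$, defined over $\Qb$. The \emph{wild mapping class group} $\pi_1(B)$ acts on Stokes data \cite{Boa,BDR}, and on isomorphism classes of vector bundles with connection. Dou\c cot and Rembado \cite{DR} ask whether its finite orbits are again related to algebraic solutions. Finiteness alone is not enough, as the first Painlev\'e equation shows. We prove that just one condition is missing, and that it involves a single independent variable.

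We call a germ of isomonodromic deformation $(\nabla_t)$ \emph{algebraic} if it is the germ of an algebraic family of connections. Following \cite{Cou}, we call it \emph{algebraizable} if the flat connection on the total space can be chosen algebraic too. Multiplying all exponential factors by $\lambda\in\C^*$ defines an action $t\mapsto\lambda t$ on $B$. We call $\nabla_t$ \emph{rescalable} if the one parameter family $\lambda\mapsto\nabla_{\lambda t}$ is algebraic. A time is \emph{generic} if it lies in no proper subvariety of $B$ defined over $\Qb$. Precise definitions are in section \ref{secfam}.

\begin{THM}[Main theorem]\label{main}
Let $\nabla$ be any meromorphic connection on a rank $m$ holomorphic vector bundle $V$ over a compact Riemann surface, and let $(\nabla_t)$ be its universal isomonodromic deformation. These two conditions are equivalent.
\begin{enumerate}
\item\label{m1} The class of $(V,\nabla)$ has a finite orbit under $\pi_1(B)$, and $\nabla_t$ is rescalable for one generic time $t$.
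\item\label{m2} The germ of $(\nabla_t)$ is algebraic.
\end{enumerate}
If $(V,\nabla)$ is a direct sum of connections having only scalar endomorphisms, or if $m=2$, they are also equivalent to a third one.
\begin{enumerate}\setcounter{enumi}{2}
\item\label{m3} The germ of $(\nabla_t)$ is algebraizable.
\end{enumerate}
\end{THM}

Mildness makes sense at irregular poles, see section \ref{secbundles}. When it holds, the orbit can be read on the Stokes data, and the statement takes the shape of Cousin's.

\begin{COR}\label{corStokes}
Let $\nabla$ be a meromorphic connection with mild poles, whose Stokes data are semisimple or of rank two. Its germ of universal isomonodromic deformation is algebraizable if and only if the class of its Stokes data has a finite orbit and $\nabla_t$ is rescalable for one generic time $t$.
\end{COR}

Every logarithmic connection is rescalable, so Corollary \ref{corStokes} contains \cite[Theorem A]{Cou} and \cite[Theorem A]{CH}. At a logarithmic pole that is not mild, one has to remember the Levelt filtration, that is, the filtration of the local solutions by their growth.

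\begin{COR}\label{corlog}
Let $\nabla$ be any logarithmic connection. Its germ of universal isomonodromic deformation is algebraic if and only if its monodromy, endowed with the Levelt filtrations, has a finite mapping class group orbit. If the monodromy is irreducible or of rank two, this is also equivalent to algebraizability.
\end{COR}

In section \ref{secex} we check that neither half of condition (\ref{m1}) can be dropped, that the word ``generic'' is needed, and that the filtrations are needed in Corollary \ref{corlog}. We do not claim that (\ref{m2}) implies (\ref{m3}) for all connections, nor do we classify the algebraic deformations.

The closest earlier work in the irregular case is that of Diarra and Loray \cite{DL}, who classify the algebraic solutions of irregular Garnier systems by means of a structure theorem special to rank two. In the regular case, the extension of semisimple local systems with finite orbit over a family is also studied by Esnault and Kerz \cite{EK}.

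The method of \cite{Cou} is to extend the monodromy over a family and then to apply the regular Riemann--Hilbert correspondence. We do the same, but on a family of surfaces. Along the rescaling line, a connection canonically attached to $\nabla_t$ is the Fourier transform of a \emph{regular} connection on a surface. Finiteness of the orbit allows us to extend the monodromy of the latter in all directions of $B$.

Several ingredients come from elsewhere. For systems $dY/dz=(A+A'/z)Y$, the passage to a Fuchsian system by Fourier transform is classical \cite{Har,Dub}. The multiplication of exponential factors by positive numbers is an operation of Mochizuki \cite{Moc11}, and we borrow the word ``rescalable'' from a related notion in irregular Hodge theory \cite{Moc21}. Rigidifying a connection by a vector in one fiber is familiar from the theory of unipotent fundamental groups \cite{Del}.

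Section \ref{secfam} sets up the deformations. In section \ref{secfields} we express their algebraicity through fields of definition, and replace a finite orbit by a rigid connection and a linear subspace. Section \ref{secFourier} deals with the Fourier transform. Theorem \ref{main} and its corollaries are proved in section \ref{secmain}.

\section{Isomonodromic deformations}\label{secfam}

\subsection{The space of times}
Let $\cC\to T$ be a smooth projective family of connected curves over a smooth connected quasi-projective variety. We suppose given disjoint sections $x_0,\dots,x_n$, $n\geq1$, and functions $z_i$ inducing a local coordinate centered at $x_i$ on each fiber. All these data are defined over $\Qb$. The poles will lie in $D=x_1\cup\dots\cup x_n$, and $x_0$ is a base point.

For the Riemann sphere, $T$ is the space of configurations of $n$ points in $\C$, with $x_0=\infty$, $z_0=1/z$ and $z_i=z-x_i$. In genus $g\geq1$, we take for $T$ an \'etale chart of $\mathcal M_{g,n}$ through the given pointed curve. In both cases the image of $\pi_1(T)$ in the pure mapping class group has finite index.

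Let $(V,\nabla)$ be a vector bundle with connection on a fiber, with poles in $D$, and put $M=V(*D)$. Write $\cE^q$ for the rank one connection $d+dq$. For $i\geq1$, after a ramification $z_i=w^{r_i}$ of minimal order, the formal completion of $M$ at $x_i$ decomposes as
\[\widehat M_i=\bigoplus_{q\in\Phi_i}\cE^q\otimes R_q,\]
with $R_q$ regular and nonzero. The finite set $\Phi_i\subset w^{-1}\C[w^{-1}]$ of \emph{exponential factors} is stable under the Galois group of the ramification.

A \emph{time} $t$ is a point of $T$ together with Galois equivariant maps $\Phi_i\to w^{-1}\C[w^{-1}]$, $q\mapsto q_t$, such that
\[\deg(q_t-q'_t)=\deg(q-q'),\qquad \deg q_t\leq\max_{q'\in\Phi_i}\deg q'.\]
Degrees are taken in $w^{-1}$. The space $B$ of times is the product of $T$ with a Zariski open subset of a vector space, and is defined over $\Qb$. We denote by $b$ the time of $\nabla$. The group $\Gm$ acts on $B$ by $q_{\lambda t}=\lambda q_t$, leaving the pointed curve fixed.

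\subsection{Transport}
Let $S$ be a complex manifold and $\tau:S\to B$ a holomorphic map. An \emph{isomonodromic family} over $S$ is a coherent $\cO(*D)$-module $\cM$ on $\cC_S=\cC\times_TS$ with a flat connection, such that locally on $S$
\[\widehat\cM_i=\bigoplus_{q\in\Phi_i}\cE^{q_{\tau(s)}}\otimes R_q.\]
Here the completion is along $w=0$, and the $R_q$ are regular, of any rank, possibly zero. We will also use this notion with additional polar sections, at which the only exponential factor is $0$. We recall two known results.

\begin{theorem}\label{transport}
\begin{enumerate}
\item[(a)] If $S$ is simply connected and $s\in S$, restriction to the fiber at $s$ is an equivalence between isomonodromic families and meromorphic connections whose exponential factors are among the $q_{\tau(s)}$. The Stokes filtered local system of the fibers is constant along the family.
\item[(b)] A flat meromorphic connection on $\cC_S$ with poles along $D$ is an isomonodromic family as soon as the exponential factors of each fiber are among the $q_{\tau(s)}$, with multiplicities independent of $s$.
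\end{enumerate}
\end{theorem}

For (a) see \cite{Mal83} and \cite[Chap.~4]{Moc11}. The statement local on $S$ implies the global one, since a frame at $x_0$ removes all automorphisms. For (b) see \cite[Th.~3.4.1]{And} and \cite[Th.~11.7]{Sab}. Some references require the factors themselves to have constant degree; this is achieved by a local twist with a fixed $\cE^q$ of large degree.

Thus connections and their morphisms can be \emph{transported} along paths of $B$. So can vectors in the fiber at $x_0$, since $\cM|_{x_0}$ is a flat bundle on $S$.

\subsection{Vector bundles}\label{secbundles}
Locally on $S$, each $R_q$ has the form $d+A\,dw/w$ with $A$ constant. It is the completed direct sum of the generalized eigenspaces $R_{q,\alpha}$ of $\nabla_{w\partial_w}$. These are vector bundles on $S$, and differentiation at fixed $w$ makes them flat. Let $\widehat\cM_i^{\geq c}$ be the part of $\widehat\cM_i$ where $\Re\alpha\geq c$. For an integer $c>0$, put
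\[J_i(\cM)=\widehat\cM_i^{\geq-c}/\widehat\cM_i^{\geq c}=\bigoplus_{q}\bigoplus_{-c\leq\Re\alpha<c}R_{q,\alpha},\qquad H(\cM)=\cM|_{x_0}\oplus\bigoplus_{i=1}^nJ_i(\cM).\]
Then $H$ is an exact functor to flat bundles on $S$, compatible with base change.

The bundle $R_{q,\alpha}$ is a graded piece of the Kashiwara--Malgrange filtration of $\cM\otimes\cE^{-q}$ along $w=0$, because the irregular summands contribute nothing to these pieces. Similarly, $\cM|_{x_0}$ is a graded piece for $\cM(*x_0)$ along $x_0$. In particular $H(\cM)$ is algebraic when $\cM$ is.

Let $V$ be a vector bundle such that $V(*D)$ is a fiber $M$ of $\cM$. For large $c$, the pullback of its completion at $x_i$ lies between $\widehat M_i^{\geq c}$ and $\widehat M_i^{\geq-c}$. So $V$ is determined by subspaces $\overline V_i\subset J_i(M)$. Multiplication by $w$ and the Galois group act horizontally on $J_i(\cM)$. Hence, for simply connected $S$, parallel transport of the $\overline V_i$ extends $V$ to a vector bundle inside $\cM$.

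Over the universal cover of $B$, this defines the \emph{universal isomonodromic deformation} of $(V,\nabla)$. It also defines the action of $\pi_1(B,b)$ on isomorphism classes. For logarithmic connections it is the deformation of \cite{Mal83}, and for the systems of \cite{JMU} it is the one considered there. For other bundles it may depend on the coordinates $z_i$, which we have fixed.

We say that the poles are \emph{mild} if the completion of $V$ at each $x_i$ is preserved by every automorphism of the formal meromorphic connection. For logarithmic poles this is the definition of \cite{Cou}.

\begin{remark}\label{remmild}
Transport along a loop does not change the formal isomorphism class of $(V,\nabla)$ at $x_i$. If the poles are mild, $V$ is the only bundle in $M$ with these formal classes. So the classes of $(V,\nabla)$ and of $M$ have the same stabilizer.
\end{remark}

\subsection{Algebraicity}
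Let $S$ be a smooth connected variety with a morphism to $B$. Let $(X_s)$ be the family of vector bundles with connection obtained by transport from one of them, where $s$ runs over the universal cover $\widetilde S$.

\begin{definition}
The germ of $(X_s)$ at $s_0$ is \emph{algebraic} if there are an \'etale neighborhood $(Y,y)$ of the image of $s_0$ in $S$ and an algebraic vector bundle on $\cC_Y$, with an algebraic connection relative to $Y$ having poles along $D$, which is isomorphic to $(X_s)$ over a Euclidean neighborhood of $y$.

It is \emph{algebraizable} if, in addition, the relative connection comes from an algebraic flat connection with poles along $D$, and the isomorphism respects the flat connections.
\end{definition}

For $S=B$ and logarithmic connections, the second notion is that of \cite{Cou,CH}, up to the choice of a projective model. A connection at time $t$ is \emph{rescalable} if the germ at $\lambda=1$ is algebraic for the morphism $\Gm\to B$, $\lambda\mapsto\lambda t$.

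\section{Fields of definition}\label{secfields}

From now on $k$ denotes a countable subfield of $\C$, large enough for the algebraic objects at hand to be defined over it. For a complex point $s$ of a $k$-variety, or of its universal cover, $\overline{k(s)}\subset\C$ is the algebraic closure of the field generated by $k$ and the coordinates of $s$. We will often use that spaces of horizontal morphisms commute with extension of the field of constants.

\subsection{A pointwise criterion}

\begin{proposition}\label{criterion}
For a family $(X_s)_{s\in\widetilde S}$ as above, these conditions are equivalent.
\begin{enumerate}
\item[(a)] For some $k$ and all $s$ in a nonempty open set $\Omega\subset\widetilde S$, the object $X_s$ can be defined over $\overline{k(s)}$.
\item[(b)] The germ of $(X_s)$ at one point is algebraic.
\item[(c)] The germ of $(X_s)$ at every point is algebraic.
\end{enumerate}
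They imply that the class of $X_s$ has a finite orbit under $\pi_1(S)$. The same holds for connections with a marked vector in the fiber at $x_0$.
\end{proposition}

\begin{proof}
Clearly (c) $\Rightarrow$ (b) $\Rightarrow$ (a). Assume (a) and let $s_0\in\widetilde S$. Choose $\ell$ such that $V_s(\ell x_0)$ is globally generated and has no $H^1$, both at $s_0$ and at some point of $\Omega$. This then holds on the complement $S'$ of a proper analytic subset of $\widetilde S$. Put $\nu=h^0(V_s(\ell x_0))$ for $s\in S'$.

The pole orders of the $X_s$ are bounded. Consider the locally free quotients $\cO^\nu\to V(\ell x_0)$ of the given rank and degree that are bijective on $H^0$, together with a connection on $V$ satisfying this bound, and a marked vector if required. They are classified by an $S$-scheme $Q$ of finite type, affine over an open subset of a Quot scheme. The orbits of $\GL_\nu$ in its fibers are the isomorphism classes.

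The frames of the spaces $H^0(V_s(\ell x_0))$, $s\in S'$, form a connected manifold $\mathfrak F$, with an equivariant holomorphic map $\Theta:\mathfrak F\to Q$ over $S$. Transport preserves automorphism groups. So all orbits in the image have the same dimension $\delta$, and $\Theta$ has constant rank $\dim S+\delta$.

Over $\Omega$, each of these orbits contains a $\overline{k(s)}$-point. Its points therefore have transcendence degree at most $\dim S+\delta$ over $k$. There are only countably many $k$-subvarieties of $Q$. By Baire's theorem and analytic continuation, one of dimension at most $\dim S+\delta$ contains $\Theta(\mathfrak F)$. Hence the Zariski closure $O$ of $\Theta(\mathfrak F)$ is irreducible of dimension $\dim S+\delta$.

Through a frame at $s_0$, take a small submanifold $\mathfrak F'$ complementary to $\ker d\Theta$. It is submersive over $S$, and $\Theta$ embeds it as a smooth local branch of $O$. So $\mathfrak F'$ is identified with an open subset of the normalization of $O$. In this normalization, choose a locally closed subvariety $Y$ through our point and \'etale over $S$. Near that point, $Y$ is a holomorphic section of $\mathfrak F$. The tautological family on $Y$ thus proves (c).

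Finally, a general fiber of $O\to S$ has dimension $\delta$, so it contains finitely many orbits of dimension $\delta$. Take such a fiber over a point whose countably many lifts all lie in $S'$. This gives the finiteness.
\end{proof}

\subsection{From algebraic to algebraizable}

\begin{lemma}\label{flat}
An algebraic germ of deformation of $X=(V,\nabla)$ is algebraizable in each of these cases.
\begin{enumerate}
\item[(a)] $X$ is a direct sum of connections having only scalar endomorphisms.
\item[(b)] $X$ has a marked vector $e$ which is killed by no nonzero endomorphism, and the marked germ is algebraic. The algebraic section $e$ is then horizontal.
\item[(c)] $X$ has rank two.
\end{enumerate}
\end{lemma}

\begin{proof}
If $X$ is defined over an algebraically closed field $K\subset\C$, so are its direct summands. Indeed, an indecomposable object over $K$ has a local endomorphism algebra with residue field $K$, so it stays indecomposable over $\C$, and the Krull--Schmidt theorem applies. By Proposition \ref{criterion}, we may thus assume in (a) and (c) that $X$ is indecomposable.

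Take $Y$ affine, with \'etale coordinates $s_j$. As $\cC_Y\setminus D$ is affine, the relative connection extends to an algebraic absolute connection $\nabla^0$ with poles along $D$. The other extensions are the $\nabla^0+\sum A_j\,ds_j$, where the $A_j$ are sections of $\End(V)(*D)$. We ask that the contraction of the curvature with vertical vector fields vanish. This prescribes the relative covariant derivative of each $A_j$. Once the pole orders of the $A_j$ are bounded, it is an inhomogeneous linear equation between coherent $\cO_Y$-modules.

The isomonodromic flat connection solves this equation over $\cO^{\rm an}_{Y,y}$. By faithful flatness there is a solution $\nabla^1$ over $\cO_{Y,y}$. The two solutions differ by a $1$-form $\omega$ on $(Y,y)$ with values in the spaces $\End(X_s)$.

In case (a), $\omega$ is scalar. Adding an algebraic scalar form to $\nabla^1$, we make it induce a trivial connection on $\det V|_{x_0}$. Then $d\omega=0$. So $\nabla^1$ is flat, and the exponential of a primitive of $\omega$ conjugates the two connections.

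In case (b), add to the system the linear equation saying that $e$ is horizontal. Then $\omega e=0$, whence $\omega=0$.

In case (c), we may assume $\End(X)\neq\C$. This algebra is local and embeds in $\End(V|_{x_0})$. So it is generated by one nonzero nilpotent element, and $V|_{x_0}$ is a free module of rank one over it. Choose an algebraic section $e$ along $x_0$ which is a generator at $y$, and let $e'$ be the horizontal section with the same value at $y$. Near $y$, a holomorphic family of automorphisms of the $X_s$ sends $e'$ to $e$. So the marked germ is algebraic, and (b) applies.
\end{proof}

\subsection{Pointed connections}

\begin{definition}
A \emph{pointed connection} is a meromorphic connection $P$ together with a vector $e\in P|_{x_0}$ that lies in no proper subconnection.
\end{definition}

A morphism with source $P$ is determined by the image of $e$. In particular $(P,e)$ has no nontrivial automorphism. Hence, if its class is fixed by $\pi_1(S)$, transport yields a single valued isomonodromic family $(\cP,e)$ over $S$. When a vector bundle is needed in $P$, we take the one defined by the Galois invariants of the $\widehat P_i^{\geq0}$. It is compatible with transport, and is defined over any algebraically closed field of definition of $P$.

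\begin{lemma}\label{rigid}
Let $C$ be a fiber of $\cC$ and $S$ a smooth connected curve. Let $\cP,\cP'$ be algebraic flat bundles on $S\times(C\setminus D)$, with algebraic horizontal sections $e,e'$ along $S\times\{x_0\}$. Suppose that their fibers at uncountably many $s\in S$ are isomorphic pointed connections. Then there is a unique algebraic horizontal isomorphism $(\cP,e)\to(\cP',e')$.
\end{lemma}

\begin{proof}
One such $s$ is transcendental over $k$. The isomorphism at $s$ is the unique solution of a linear problem, so it is defined over $k(s)=k(S)$. It spreads to an isomorphism $\phi$ of relative connections over a dense open subset of $S$, with $\phi(e)=e'$. The covariant derivative of $\phi$ along $S$ is a morphism of relative connections that kills $e$, so it vanishes. Finally $\phi$ and $\phi^{-1}$, being horizontal, have no poles.
\end{proof}

\begin{corollary}\label{global}
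Let $(\cP,e)$ be a single valued family of pointed connections over a rescaling line $\Gm\to B$. If it satisfies condition \textup{(a)} of Proposition \ref{criterion}, it comes from an algebraic flat bundle on $\Gm\times(C\setminus D)$ for which $e$ is algebraic.
\end{corollary}

\begin{proof}
By Proposition \ref{criterion} and Lemma \ref{flat}(b), each point of $\Gm$ has a connected \'etale neighborhood $(Y,y)$ carrying an algebraic flat family $(\cP_Y,e_Y)$ isomorphic to $(\cP,e)$ near $y$.

The morphisms of bundles with relative connection from $\cP_Y$ to $\cP$ form a coherent sheaf on $Y^{\rm an}$. The class of $e$ in the cokernel of evaluation at $e_Y$ vanishes near $y$, hence outside a discrete set. Outside this set, we get morphisms between the fibers that send $e_Y$ to $e$. They are onto since the target is pointed, hence bijective since the ranks agree.

Lemma \ref{rigid} now provides \'etale descent data for the $\cP_Y$. The descended family is locally isomorphic to $(\cP,e)$. These local isomorphisms are unique, so they glue.
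\end{proof}

\subsection{Linearization of a finite orbit}
Let $X^1,\dots,X^p$ be rank $m$ vector bundles with connection at time $t$, whose classes form an orbit of a subgroup of $\pi_1(B,t)$. Let $M^j$ be the meromorphic connection of $X^j$, and put $M=\bigoplus M^j$. Let $P$ be the smallest subconnection of $M\otimes(M|_{x_0})^\vee$ whose fiber at $x_0$ contains the identity $e$. Then $(P,e)$ is a pointed connection. It depends only on the set of classes of the $X^j$, and its formation commutes with transport.

\begin{lemma}\label{linear}
There are integers $c,d\geq1$ and a subspace
\[I\subset W:=\big(H(P)\otimes\C^m\big)^{\otimes d},\]
depending only on the set of classes of the $X^j$ and compatible with transport, such that the following holds at $t$ and after any transport. If $K\subset\C$ is an algebraically closed field of definition of the time, then all the $X^j$ can be defined over $K$ if and only if $(P,e)$ can be defined over $K$ and $I$ is $K$-rational.
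\end{lemma}

A $K$-form of $(P,e)$ is unique, so it gives a well defined $K$-structure on $W$.

\begin{proof}
For each $v\in M^j|_{x_0}$, contraction with $v$ and projection to $M^j$ give the unique morphism $P\to M^j$ sending $e$ to $v$. A frame of $M^j|_{x_0}$ thus gives a surjection $\phi:P\otimes\C^m\to M^j$. Choose $c$ large enough for all the $X^j$. To the framed object $X^j$, with bundle $V$, attach the subspace
\[\ker\phi|_{x_0}\ \oplus\ \bigoplus_iJ_i(\phi)^{-1}(\overline V_i)\ \subset\ H(P)\otimes\C^m.\]
It determines the framed object, because a subconnection is determined by its fiber at $x_0$. It moves by parallel transport when the framed object is transported.

As $j$ and the frame vary, these subspaces describe finitely many orbits of $\GL_m$ in a Grassmannian. Transport permutes these orbits transitively, so they have the same dimension. Let $\Gamma$ be the closure of their union. Each orbit is open and dense in a component of $\Gamma$.

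By the Pl\"ucker embedding, regard $\Gamma$ as a variety of lines $L$ in a tensor power of $H(P)\otimes\C^m$. Choose $h$ such that $\Gamma$ is cut out by forms of degree $h$, and let $I$ be the span of the lines $L^{\otimes h}$, $L\in\Gamma$. Then $\Gamma=\{L\mid L^{\otimes h}\subset I\}$. The same $c$ and $h$ work after any transport.

Suppose that the $X^j$ are defined over $K$. Then $P$ is invariant under $\mathrm{Aut}(\C/K)$, so it is defined over $K$. The orbits have $K$-points, so $I$ is $K$-rational.

Conversely, suppose that $(P,e)$ and $I$ are defined over $K$. Then so is $\Gamma$, and each orbit contains a $K$-point. For the corresponding frame, $\ker\phi|_{x_0}$ is $K$-rational, so $\ker\phi$ is invariant under $\mathrm{Aut}(\C/K)$. This gives a $K$-form of $M^j$ in which the $\overline V_i$ are $K$-rational, hence a $K$-form of $X^j$.
\end{proof}

\section{Fourier transform and Riemann--Hilbert correspondence}\label{secFourier}

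\subsection{Known results}\label{secknown}
Let $Z$ be a smooth variety or a complex manifold. By a \emph{module on $Z\times\Au$} we mean a holonomic $\mathcal D$-module on $Z\times\Pu$ localized along $u=\infty$, where $u$ is the coordinate on $\Au$. We view it as a sheaf of $\mathcal D_Z[u]\langle\partial_u\rangle$-modules; for the analytic case see \cite[Appendix A]{DS}. Regularity includes $u=\infty$, and also the boundary of $Z$ when $Z$ is algebraic. We use freely the Riemann--Hilbert correspondence for regular holonomic modules \cite{HTT}.

The \emph{Fourier transform} $FN$ is the same sheaf as $N$, with $\lambda=-\partial_u$ and $\partial_\lambda=u$. We write $\Fo N$ for its restriction to $Z\times\Gm$. It is the direct image of $N\otimes\cE^{\lambda u}$ along the $u$-line. The functor $F$ is exact, and is an equivalence in the algebraic case.

Since $F$ does not affect the action of $\mathcal D_Z$, it commutes with pullbacks in $Z$ and with Kashiwara--Malgrange filtrations along hypersurfaces of $Z$. Moreover $\Fo$ turns translation of $u$ by a function $q$ into tensor product with $\cE^{\lambda q}$, and additive convolution in $u$ into tensor product. All these operations on $N$ preserve regularity.

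We call $N$ \emph{equisingular} if it is regular and its characteristic variety lies in the union of the zero section and the conormal bundle of a hypersurface $\Sigma\subset Z\times\Au$ finite and \'etale over $Z$. The smallest such $\Sigma$ is the \emph{singular locus}. In this case $\Fo N$ is a flat vector bundle, because the projection along the $u$-line is non-characteristic for $N\otimes\cE^{\lambda u}$. An algebraic regular module is equisingular over a dense Zariski open subset of $Z$.

\begin{theorem}\label{phase}
\begin{enumerate}
\item[(a)] \textup{(\cite[Chap.~V and XII]{Mal91})} A module $N$ on $\Au$ is regular if and only if $FN$ is smooth on $\Gm$, is regular at $0$, and has only exponential factors of the form $c\lambda$ at infinity. The rank of $\Fo N$ is then the sum of the multiplicities of the finite singular points in the characteristic cycle of $N$.
\item[(b)] \textup{(\cite[Introduction]{Rou})} Let $U$ be a Zariski open subset of a smooth projective curve $C$, and let $N$ be equisingular on $U\times\Au$, with singular locus $\Sigma$. For fixed $\lambda\neq0$, the exponential factors of $\Fo N|_\lambda$ at a point of $C$ are $\lambda$ times the polar parts of the Puiseux branches $u=f(z)$ of $\Sigma$ over this point. Each branch is counted with its multiplicity in the characteristic cycle.
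\end{enumerate}
\end{theorem}

In (b), the reference gives the nonzero factors. The multiplicity of the factor $0$ then follows from the rank formula in (a).

\begin{theorem}\label{Mochizuki}
Let $\cP$ be a flat meromorphic connection on a smooth projective surface.
\begin{enumerate}
\item[(a)] \textup{(\cite[Th.~1.1]{Moc09}, \cite[Th.~6.4.1]{Ked})} After finitely many blowups of points of the polar divisor, $\cP$ has good formal structure. This persists under further such blowups.
\item[(b)] \textup{(\cite[Sec.~4.5]{Moc11})} If $\cP$ has good formal structure and $\theta>0$ is real, there is a good meromorphic connection $\cP^{(\theta)}$ with the same local system and the same Stokes filtrations, whose exponential factors are those of $\cP$ multiplied by $\theta$. This operation is functorial, and commutes with restriction to curves that meet the polar divisor transversally at smooth points.
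\end{enumerate}
\end{theorem}

By GAGA, $\cP^{(\theta)}$ is again algebraic.

\subsection{Flat subbundles}

\begin{lemma}\label{sub}
Let $Z$ be connected, let $\cG$ be equisingular on $Z\times\Au$, and let $I$ be a flat holomorphic subbundle of $\Fo\cG$. If $I$ is algebraic on one line $\{y\}\times\Gm$, it is algebraic on all such lines. If moreover $Z$ and $\cG$ are algebraic, then $I$ is algebraic.
\end{lemma}

\begin{proof}
For $y'\in Z$, consider the set of submodules $G\subset\cG_{y'}$ with $\Fo G=I_{y'}$. For $y'=y$ it is nonempty. It is stable under sums, so it has a largest element.

Locally on $Z$, the pair $(Z\times\C,\Sigma)$ is topologically a product. By the Riemann--Hilbert correspondence, submodules of one fiber therefore extend uniquely to submodules of $\cG$ nearby. The Fourier transform of such an extension is a flat subbundle. If it agrees with $I$ on one line, it agrees with $I$ on the nearby lines.

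So continuation along paths identifies our sets with each other, and preserves their largest elements. These glue to a submodule $\cG'\subset\cG$ with $\Fo\cG'=I$. When $Z$ and $\cG$ are algebraic, $\cG'$ is algebraic by regularity.
\end{proof}

\subsection{The rescaling line}
Let $(\cP,e)$ be as in Corollary \ref{global}, over the line $\lambda\mapsto\lambda t$. Choose a connection $\cK=(\cO,d+a\,d\lambda/\lambda)$ on $\Gm$ such that $1$ is not an eigenvalue of the monodromy of $\cP\otimes\cK$ around $\lambda=0$. Let $\iota$ denote the inclusion of $\Gm$ in the affine $\lambda$-line.

\begin{proposition}\label{line}
Over a dense Zariski open set $U\subset C\setminus D$, we have $\iota_*(\cP\otimes\cK)=FN$ for an equisingular module $N$. This module is the minimal extension of its restriction to the complement of its singular locus, and $FN$ has no nonzero subquotient supported on $\lambda=0$.
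\end{proposition}

\begin{proof}
\emph{Exponential factors in $\lambda$.} View $\cP$ as a meromorphic connection on $\Pu\times C$. Blow up until it is good and the strict transform of $\Pu\times\{x_0\}$ meets the polar divisor transversally at smooth points. Let $\theta>0$.

The section $e$ is a morphism from the trivial meromorphic connection to $\cP|_{x_0}$. By functoriality, it is also an algebraic horizontal section of $\cP^{(\theta)}|_{x_0}$. For all but finitely many $\lambda$, the fiber of $(\cP^{(\theta)},e)$ has the same marked Stokes filtered local system as $(\cP_\lambda,e)$, and its time is $\theta\lambda t$. It is thus the transport of $(\cP_\lambda,e)$ along the segment from $\lambda$ to $\theta\lambda$. By Lemma \ref{rigid}, $\cP^{(\theta)}$ is algebraically isomorphic to the pullback of $\cP$ by $\lambda\mapsto\theta\lambda$.

Restrict this isomorphism to a line $\Pu\times\{x\}$, $x\notin D$, which avoids the centers of the blowups. We find that the finite set of exponential factors of $\cP|_x$ at $\lambda=0$, or at $\lambda=\infty$, is stable under
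\[\varphi(\lambda)\longmapsto\theta^{-1}\varphi(\theta\lambda).\]
As $\theta$ runs over a connected group, each $\varphi$ is fixed. So $\cP|_x$ is regular at $0$, and its factors at infinity have the form $c\lambda$.

\emph{Regularity.} Define $N$ by $FN=\iota_*(\cP\otimes\cK)$. Let $A$ be an irreducible subquotient of $\cP\otimes\cK$. It is regular along $\lambda=0$ and its local monodromy does not have the eigenvalue $1$. Hence $\iota_*A$ is simple. Write $\iota_*A=FN_A$. The $N_A$ are the simple subquotients of $N$, which already proves the last assertion.

By Theorem \ref{phase}(a), the restriction of $N_A$ to $\{x\}\times\Au$ is regular for general $x$. It is not supported on points, for otherwise $A|_x$ would be a sum of connections $\cE^{c\lambda}$, with trivial monodromy. So $N_A$ is the minimal extension of a flat bundle on a dense open subset of the surface.

Let $N'$ be the minimal extension of the \emph{regular} flat bundle with the same monodromy, and put $A'=\Fo N'$. For general $x$, the restrictions of $N_A$ and $N'$ to $\{x\}\times\Au$ are regular minimal extensions with the same monodromy. Thus $A|_x\simeq A'|_x$. Taking $x$ transcendental over $k$, we see that the space $G$ of morphisms $A'\to A$ defined over the function field of $C$ and commuting with $\partial_\lambda$ is nonzero.

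Differentiation along $C$ makes $G$ a connection on an open set $U$. After shrinking $U$, its pullback to $\Gm\times U$ is a subconnection of $\mathcal Hom(A',A)$. Fix a point of $C$ and restrict this inclusion to any value $\lambda\neq0$. The exponential factors of $A|_\lambda$ at that point are among $0$ and the $\lambda q_t$. Those of $A'|_\lambda$ are given by Theorem \ref{phase}(b). Hence the factors of $G$ lie in $\lambda\Psi$, for a finite set $\Psi$ independent of $\lambda$. Since $G$ does not depend on $\lambda$, they all vanish, and $G$ is regular.

The evaluation $G\otimes A'\to A$ is nonzero, hence onto. So $N_A$ is a subquotient of $G\otimes N'$ over $U$, and is regular. Therefore $N$ is regular, and it is equisingular if $U$ is small enough. All its simple subquotients have full support, so it is a minimal extension.
\end{proof}

\section{Main result}\label{secmain}

\subsection{Proof of Theorem \ref{main}}
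The implication $(\ref{m3})\Rightarrow(\ref{m2})$ is trivial. Under the stated assumption, its converse is Lemma \ref{flat}.

\smallskip
\noindent$(\ref{m2})\Rightarrow(\ref{m1})$. By Proposition \ref{criterion}, the orbit is finite and the germ at every time is algebraic. Pulling back by $\lambda\mapsto\lambda t$ shows that every $\nabla_t$ is rescalable.

\smallskip
\noindent$(\ref{m1})\Rightarrow(\ref{m2})$. Let $X^1$ be the rescalable member of the deformation, at the generic time $t$, on the curve $C$.

\smallskip
\emph{Step 1: a local system on a surface.} Let $X^1,\dots,X^p$ be the orbit of $X^1$ under the fundamental group of its rescaling line. Form $(P,e)$ and $I\subset W$ as in Lemma \ref{linear}. They define single valued families over this line.

By Proposition \ref{criterion}, every $X^j$ is rescalable. So $(P_\lambda,e)$ and $I_\lambda$ are defined over $\overline{k(\lambda)}$ for $\lambda$ near $1$. By Corollary \ref{global}, the family of pointed connections is algebraic on the line. So is the subbundle $I$. Indeed, by Baire's theorem its graph in the Grassmann bundle of $W$ lies in an algebraic curve, and it is single valued and holomorphic.

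Proposition \ref{line} gives $\cK$, an open set $U$ and a module $N$. We may assume $x_0\notin U$. Let $\Sigma$ be the singular locus of $N$, and $\LL$ its local system on $(U\times\C)\setminus\Sigma$.

\smallskip
\emph{Step 2: a family of surfaces.} The time $t$, the points of $C\setminus U$ and the curve $\Sigma$ are defined over a finitely generated extension of $\Qb$ inside $\C$. Write it as the function field of a smooth $\Qb$-variety $Y$. Its inclusion in $\C$ is a point $y\in Y(\C)$ lying in every nonempty open subset defined over $\Qb$.

We may replace $Y$ by such an open subset, or by a connected finite \'etale cover. We thus get a morphism $\tau:Y\to B$ with $\tau(y)=t$, which is \emph{dominant because $t$ is generic}, and we can arrange the following.
\begin{enumerate}
\item[(i)] The points of $C\setminus U$ extend to disjoint sections of $\cC_Y$, with union $D'\supset D\cup x_0$ and complement $\cU$. The curve $\Sigma$ extends to a hypersurface $\Sigma_Y\subset\cU\times\Au$, finite and \'etale over $\cU$. Its complement $\cS$, which is a fibration over $Y$, has a section.
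\item[(ii)] The polar parts of the Puiseux branches of $\Sigma_Y$ are among the $q_{\tau(y')}$, $y'\in Y$, along $D$, and are zero along $D'\setminus D$. Along each section, the difference of two branches has constant order.
\item[(iii)] The constant terms of these branches are regular functions on $Y$. Two sums of at most $d$ of them, with repetitions and the empty sum allowed, are either identical or nowhere equal.
\item[(iv)] The group $\pi_1(Y,y)$ fixes the class of each $X^j$.
\end{enumerate}
The first part of (ii) holds at $y$ by Theorem \ref{phase}(b), hence on $Y$. For (iv) we use the finiteness of the orbit.

Map $Y\times\Gm$ to $B$ by $(y',\lambda)\mapsto\lambda\tau(y')$. By (iv), its fundamental group preserves the set of classes of the $X^j$. So transport gives a single valued analytic family $(\cP,e)$ over $Y\times\Gm$, with a flat subbundle $I\subset W$. We will show that they are algebraic.

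\smallskip
\emph{Step 3: the Fourier transform is isomonodromic.} Let $\widetilde Y$ be the universal cover, with a chosen lift of $y$. Since $\cS\to Y$ has a section, $\cS\times_Y\widetilde Y$ has the same fundamental group as its fiber at $y$. So $\LL$ extends to a local system $\widetilde\LL$ on it.

Let $\widetilde\cN$ be the corresponding regular module on $\cC_{\widetilde Y}\times\Au$, minimal across $\Sigma_Y$ and localized along $D'$. Denote its fibers over $\cU$ by $N_{y'}$, so that $N_y=N$. The module $\Fo\widetilde\cN$ is holonomic, localized along $D'$ and smooth elsewhere. It is thus a flat meromorphic connection, with fibers $\Fo N_{y'}|_\lambda$.

By (ii) and Theorem \ref{phase}(b), the exponential factors of these fibers are among the $\lambda q_{\tau(y')}$ along $D$, and vanish along $D'\setminus D$. Their multiplicities are constant. By Theorem \ref{transport}(b), $\Fo\widetilde\cN$ is an isomonodromic family over $\widetilde Y\times\Gm$. It agrees with $\cP(*D')\otimes\cK$ over $\{y\}\times\Gm$, and this line carries the fundamental group of $\widetilde Y\times\Gm$. So Theorem \ref{transport}(a) gives an analytic isomorphism
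\begin{equation}\label{iso}
\Fo\widetilde\cN\simeq\cP(*D')\otimes\cK\qquad\text{over }\widetilde Y\times\Gm.
\end{equation}

\smallskip
\emph{Step 4: the marked vector is algebraic on every line.} By section \ref{secbundles} and (\ref{iso}), the bundle $H(\cP)\otimes\cK$ is a finite sum of graded pieces of Kashiwara--Malgrange filtrations of modules $\Fo\widetilde\cN\otimes\cE^{-\lambda q}$, taken after ramification. By section \ref{secknown},
\[H(\cP)\otimes\cK=\Fo\cG,\]
where $\cG$ is the sum of the corresponding graded pieces for the translates of $\widetilde\cN$ by $-q$.

The module $\cG$ on $\widetilde Y\times\Au$ is regular, and describes nearby cycles of these translates. By (ii) and the definition of $B$, the translated branches $u=f-q$ have constant pole orders and constant mutual orders of contact. Their configuration over a small disc is therefore topologically locally constant along $\widetilde Y$. So $\cG$ is equisingular, and its singular points are among the constant terms of the branches.

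On a line $\{y'\}\times\Gm$, the algebraic structure of $\Fo\cG$ is the one that $H$ derives from the algebraic connection $\Fo N_{y'}$. Indeed, a section of a step of the filtration which is algebraic in $\lambda$ restricts to a section of the same kind.

Now $\cK$ is the transform of a regular module singular only at $u=0$. By (iii), the direct sum of this module and $\cG$ is equisingular. The graph of $e:\cK\to H(\cP)\otimes\cK$ is a flat subbundle of $\cK\oplus\Fo\cG$, algebraic on the line over $y$. By Lemma \ref{sub}, it is algebraic on every line.

\smallskip
\emph{Step 5: descent of the local system.} Let $\gamma$ be a deck transformation of $\widetilde Y$. By (\ref{iso}), the algebraic connection $\Fo N_{\gamma y}\otimes\cK^{-1}$ is regular with trivial monodromy along $D'\setminus D$, so it extends to $\Gm\times(C\setminus D)$. Its marked vector is algebraic by Step 4, and its pointed fibers are the $(P_\lambda,e)$. By Lemma \ref{rigid}, the isomorphism $\Fo N_{\gamma y}\to\Fo N$ given by (\ref{iso}) is algebraic.

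Since $FN=\iota_*\Fo N$, it extends uniquely to a morphism $FN_{\gamma y}\to FN$. The cokernel is supported on $\lambda=0$, so it vanishes by Proposition \ref{line}. We obtain a surjection $N_{\gamma y}\to N$. Both modules are minimal extensions of flat bundles of the same rank, so it is an isomorphism. It extends uniquely to an isomorphism $\phi_\gamma:\gamma^*\widetilde\LL\to\widetilde\LL$.

Under (\ref{iso}), the Fourier transform of $\phi_\gamma$ is the natural descent isomorphism of the right hand side. This is true over $y$ by construction, hence everywhere. An automorphism of $N$ is determined by its effect on $\Fo N$. It follows that the $\phi_\gamma$ satisfy the cocycle condition. Thus $\widetilde\LL$ descends to a local system on the algebraic variety $\cS$, and (\ref{iso}) descends too.

\smallskip
\emph{Step 6: conclusion.} By the regular Riemann--Hilbert correspondence, $\widetilde\cN$ comes from an algebraic regular module $\cN$ on $\cC_Y\times\Au$. Then $\Fo\cN\otimes\cK^{-1}$ gives an algebraic structure on $\cP$ over $Y\times\Gm$, and $\cG$ is now an algebraic module on $Y\times\Au$. The last part of Lemma \ref{sub}, applied as in Step 4, shows that $e$ is algebraic.

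The bundle $W\otimes\cK^{\otimes d}$ is the transform of the $d$-fold convolution of $\cG\otimes\C^m$. The singular points of the successive convolutions are sums of singular points of $\cG$. By (iii), the coincidences among these sums do not vary on $Y$, so the convolutions are equisingular. The flat subbundle $I\otimes\cK^{\otimes d}$ is algebraic on the line over $y$, by Step 1. By Lemma \ref{sub}, $I$ is algebraic on $Y\times\Gm$.

As $\tau$ is dominant, there is a nonempty locally closed subvariety $Y'\subset Y$ which is \'etale over $B$. Enlarge $k$ so that $Y'$, $\cP$, $e$ and $I$ are defined over it. For $y'\in Y'$, their fibers at $(y',1)$ are defined over $\overline{k(y')}=\overline{k(\tau(y'))}$. By Lemma \ref{linear}, so is the transport of $X^1$ to $y'$. These transports fill an open subset of the universal deformation. Proposition \ref{criterion} shows that its germ at every point is algebraic, in particular at $b$.\qed

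\subsection{Proof of the corollaries}
For Corollary \ref{corStokes}, recall that the category of Stokes data is equivalent to that of meromorphic connections \cite{Sab}. By Remark \ref{remmild}, the orbit of $(V,\nabla)$ is finite exactly when that of the Stokes data is. Suppose that $M=V(*D)$ is semisimple, and let $\pi$ be the projector on a summand of a decomposition into irreducibles. The automorphism $1+\pi$ preserves $V$ by mildness, hence so does $\pi$. Thus $(V,\nabla)$ is a direct sum of irreducible connections, and all three conditions of Theorem \ref{main} are equivalent. The same is true if $m=2$.

For Corollary \ref{corlog}, we have $B=T$ and $\Gm$ acts trivially, so every $\nabla_t$ is rescalable. Logarithmic connections are classified by their monodromy together with the Levelt filtrations \cite{Lev}, and transport keeps these data constant. The image of $\pi_1(T)$ has finite index in the mapping class group, and an irreducible connection has only scalar endomorphisms. So Theorem \ref{main} applies.\qed

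\subsection{Sharpness and non vacuity}\label{secex}
Any logarithmic connection with an infinite orbit shows that the first half of condition (\ref{m1}) is needed.

\begin{example}[Rescalability and genericity are needed]
Consider the rank two connections of the first Painlev\'e equation \cite{JM}, with mild bundles. They have one pole, with exponential factors $\pm(\frac45z_1^{-5/2}+sz_1^{-1/2})$, where $s$ is the Painlev\'e time. Here $B\simeq\C^*\times\C^5$ and $\pi_1(B)=\mathbb Z$. Pulling back by the rotations around the pole, through angles from $0$ to $4\pi$, gives a nontrivial loop that acts trivially. So all orbits are finite.

Yet no deformation is algebraic. The solutions of $y''=6y^2+s$ are meromorphic on $\C$, so an algebraic one would be rational, which the degrees at infinity forbid. Moreover, at $s=0$ rescaling is induced by homotheties of $z_1$. So the connections at this special time are rescalable.
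\end{example}

\begin{example}[The filtrations are needed]
Take a hypergeometric connection with Zariski dense monodromy in $\mathrm{SL}_2(\C)$. Create a fourth logarithmic pole by an elementary transformation along a line in the fiber at an ordinary point. The class of the monodromy is fixed by the pure mapping class group. But moving the fourth pole along loops moves the line by the monodromy group. So the filtered monodromy has an infinite orbit, and the deformation is not algebraic.
\end{example}

\begin{example}[Irregular types for which finiteness suffices]
On the sphere, take two mild poles, one regular and the other with exponential factors of the form $cz_1^{-1/r}$, for a fixed $r\geq1$. Rescaling is induced by the M\"obius transformations fixing both poles, so every such connection is rescalable. Its deformation is therefore algebraic if and only if its Stokes data have a finite orbit. For $r=1$, finite orbits are provided by the Stokes matrices of finite Coxeter groups \cite{Dub}.
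\end{example}

\end{document}
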